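# A short proof of Azziz's theorem on non-reduced components of the Hilbert scheme of smooth connected curves in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

We work over an algebraically closed field of characteristic zero. The smooth connected curves of degree $d$ and genus $g$ form an open part $H_{d,g}$ of the Hilbert scheme of $\mathbb P^3$. This note gives a short proof of the following statement.

**Theorem.** *Let $d$ and $g$ be integers with*
$$d\ge 95,\qquad G(d,8)<g\le \frac{(d-1)^2}{8}.$$
*Then $H_{d,g}$ has a generically non-reduced irreducible component whose general member lies on an integral quartic surface with a double line.*

The number $G(d,8)$ is the largest genus of a smooth connected curve of degree $d$ lying on no surface of degree $7$. For $d>56$, Gruson and Peskine ([GP1], Theorem 3.1) showed that
$$G(d,8)=\frac{d^2}{16}+2d+1-\frac{7\nu(8-\nu)}{16}\ \ge\ \frac{d^2}{16}+2d-6, \tag{0.1}$$
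where $\nu$ is the remainder of $d$ modulo $8$. We use only this numerical inequality, and only in the appendix.

The theorem is due to Azziz [Az], who imposes the further bound $g\le 73(d-74)/2$ when $d\le146$. Since $(d-1)^2/8-73(d-74)/2=(d-147)^2/8$, the statement above contains both of his ranges. The subject begins with Mumford's example on a smooth cubic [M], which was extended by Gruson and Peskine [GP2], Kleppe [K1] and Ellia [E]. Dolcetti and Pareschi [DP] found an example on a quartic with a double conic. The later components of Nasu [N], Kleppe and Ottem [KO] and Kleppe [K2] consist of curves on smooth surfaces. I know of no earlier proof of the theorem other than Azziz's.

The difficulty is to show that, when the curve moves, both the quartic and its double line move with it. In [Az] this takes two inductions over infinitesimal deformations, whose obstructions are controlled by polar schemes and Lefschetz pencils. Non-reducedness is obtained there from a study of the normal sheaf of the normalization map. We replace these arguments by three counts.

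1. Our curves, and hence their neighbours, lie on at least five independent sextics. By Bézout's theorem this forces them onto a quartic.
2. If the singular scheme of a quartic is finite, its length is at most $27$. The normal bundle of the curve then has too few sections for the size of our family. So the quartic stays singular along a line.
3. Quartics with a double line depend on $25$ parameters, whereas the quartics merely containing the line contribute $29$ tangent directions.

Sections 1 and 2 carry out these counts. Section 3 constructs the curves, and an appendix shows that every pair $(d,g)$ is reached.

Several ingredients are borrowed. The plan of identifying a component by a dimension count, and then computing its tangent space, is Mumford's. Using semicontinuity to find surfaces through a general curve, and then bounding a component by means of these surfaces, is a method of Kleppe and Ellia (see [K1], [E], [KO, §4] and [K2, §3]). The exact sequence of Proposition 1.2 is standard. The construction of curves on these quartics by sums of squares goes back to [GP2]. The numbers $25$ and $29$, and the threshold $d/8+9$ in the appendix, already occur in [Az]. No result of [Az] is assumed.

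## §1. The normal bundle of a curve on a quartic

In this section we derive from one exact sequence all the tangent space estimates needed later.

**Notation 1.1.** For a quartic surface $S=V(f)$, let $\Sigma(S)$ be the subscheme defined by the four partial derivatives of $f$. Its support is the singular locus of $S$. For $C\in H_{d,g}$ contained in $S$, put
$$\mathcal N_C=\mathcal Hom(\mathcal I_C,\mathcal O_C),\qquad \mathcal N_{C/S}=\mathcal Hom(\mathcal I_{C/S},\mathcal O_C).$$
Then $H^0(\mathcal N_C)$ and $H^0(\mathcal N_{C/S})$ are the tangent spaces at $C$ to $H_{d,g}$ and to the Hilbert scheme of $S$, respectively.

**Proposition 1.2.** *Suppose that the scheme $Z=C\cap\Sigma(S)$ is finite, and regard it as a divisor on $C$. Then $\mathcal N_{C/S}\simeq\omega_C(Z)$, and there is an exact sequence*
$$0\to\omega_C(Z)\to\mathcal N_C\to\mathcal O_C(4)(-Z)\to0.$$

*Proof.* Evaluation on $f$ is a map $\mathcal N_C\to\mathcal O_C(4)$ with kernel $\mathcal N_{C/S}$. Its composite with the surjection $\mathcal T_{\mathbb P^3}|_C\to\mathcal N_C$ is $df$, so its image is $\mathcal O_C(4)(-Z)$. The kernel is therefore a line bundle. It equals $\omega_C(Z)$ because $\det\mathcal N_C\simeq\omega_C(4)$. ∎

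**Corollary 1.3.**

(a) *If $\Sigma(S)$ is finite, then $h^0(\mathcal N_C)\le g+26+h^0(\mathcal O_C(4))$.*

(b) *If $S$ is the only quartic containing $C$, and $Z$ consists of $r>0$ reduced points of a line $L$, then*
$$h^0(\mathcal N_{C/S})=g+r-1,\qquad h^0(\mathcal N_C)\ge g+r+28.$$

*Proof.* (a) Three general linear combinations of the partial derivatives define a complete intersection of length $3^3=27$ containing $\Sigma(S)$. Thus $\deg Z\le27$, and $h^0(\omega_C(Z))\le g+26$ by Riemann–Roch. Now apply Proposition 1.2.

(b) Here $h^1(\omega_C(Z))=0$ and $h^0(\omega_C(Z))=g+r-1$. Hence
$$h^0(\mathcal N_C)=g+r-1+h^0(\mathcal O_C(4)(-Z)).$$
The quartic forms vanishing on $L$ form a space of dimension $30$. Restriction to $C$ maps this space to $H^0(\mathcal O_C(4)(-Z))$, with kernel of dimension at most $1$. So the last term is at least $29$. ∎

## §2. Deformations of curves on a quartic with a double line

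We now show that, under simple numerical conditions, a large enough family of curves on quartics with a double line fills out a non-reduced component.

**Notation 2.1.** Let $Q\subset\mathbb P^{34}$ be the set of quartics that are singular along some line. For a line $L$, counting monomials gives $h^0(\mathcal I_L^2(4))=9+8+5=22$. So $Q$ is the image of a $\mathbb P^{21}$-bundle over the Grassmannian of lines. It is closed and irreducible, and $\dim Q\le25$.

**Definition 2.2.** A curve $C\in H_{d,g}$ is *admissible of index $r$* if it lies on an integral quartic $S$ and the following conditions hold:

(i) the scheme $\Sigma(S)$ is supported on a line and is generically reduced;

(ii) the scheme $C\cap\Sigma(S)$ consists of $r$ reduced points;

(iii) $h^0(\mathcal O_C(4))\le37$ and $h^0(\mathcal O_C(6))\le79$.

**Proposition 2.3.** *Let $d>36$ and $r\ge40$. Let $W\subset H_{d,g}$ be an irreducible locally closed set of admissible curves of index $r$, with $\dim W\ge g+r+24$. Then $\overline W$ is an irreducible component of $H_{d,g}$ of dimension $g+r+24$, and this component is generically non-reduced.*

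*Proof.* Let $V$ be an irreducible component containing $W$, with its reduced structure. Fix $C_0\in W$, and let $S_0$ be a quartic as in Definition 2.2.

*Step 1: the quartic persists.* By Bézout's theorem, $C_0$ lies on no cubic. By semicontinuity, $C_0$ has an open neighbourhood $U$ in $V$ whose members lie on no cubic and satisfy (iii). For $C\in U$ we get
$$h^0(\mathcal I_C(6))\ge 84-79=5.$$
Let $S$ be a surface of least degree $s$ containing $C$. It is integral, and $4\le s\le6$. As $d>36$, every surface of degree at most $6$ through $C$ contains $S$. Therefore
$$h^0(\mathcal O_{\mathbb P^3}(6-s))=h^0(\mathcal I_C(6))\ge5,$$
which forces $s=4$. Thus $h^0(\mathcal I_C(4))=1$ for all $C\in U$. By Grauert's theorem, sending $C$ to its quartic is a morphism $\sigma:U\to\mathbb P^{34}$.

*Step 2: the double line persists.* By (i), a general plane $\Pi$ meets $\Sigma(S_0)$ in one reduced point. The schemes $\Pi\cap\Sigma(S)$ form a projective family over $\mathbb P^{34}$. This family is finite over a neighbourhood of $S_0$, and there the length of its fibres is upper semicontinuous. After shrinking $U$ around $C_0$, we may therefore assume that $\Pi\cap\Sigma(S)$ has length at most $1$ for all $S\in\sigma(U)$.

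Let $C\in U$ and $S=\sigma(C)$. If $\Sigma(S)$ were finite, Corollary 1.3(a) would give
$$g+r+24\le\dim V\le h^0(\mathcal N_C)\le g+26+37,$$
contrary to $r\ge40$. So $\Sigma(S)$ contains an integral curve. This curve meets $\Pi$ in a scheme of length at most $1$, so it is a line. Hence $\sigma(U)\subset Q$.

*Step 3: dimension and tangent space.* The fibre $\sigma^{-1}(S_0)$ consists of curves on $S_0$, so its dimension at $C_0$ is at most $h^0(\mathcal N_{C_0/S_0})$. By Corollary 1.3(b),
$$\dim V\le\dim Q+h^0(\mathcal N_{C_0/S_0})\le 25+(g+r-1)\le\dim W.$$
Thus $V=\overline W$ and $\dim V=g+r+24$.

A general point $C$ of $V$ belongs to $W$ and lies on no other component. At such a point, Corollary 1.3(b) gives $h^0(\mathcal N_C)\ge\dim V+4$. So $H_{d,g}$ is singular at the general point of $V$, which means that it is generically non-reduced along $V$. ∎

## §3. Application to the Hilbert scheme $H_{d,g}$

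It remains to produce enough admissible curves. We shall prove the theorem in the following more precise form.

**Theorem 3.1.** *Let $d\ge95$ and $G(d,8)<g\le(d-1)^2/8$. For some $r\ge46$, the scheme $H_{d,g}$ has a generically non-reduced component of dimension $g+r+24$ whose general member is admissible of index $r$.*

We use two textbook facts about divisors on a smooth projective surface $X$.

* **Vanishing** (Kawamata–Viehweg; [L], Theorem 4.3.1). If $A$ is nef and big, then $H^i(K_X+A)=0$ for $i>0$. By duality, $H^1(-A)=0$.
* **Regularity** (Mumford; [L], Theorem 1.8.5). If $H$ is ample and globally generated, and $H^1(B-H)=H^2(B-2H)=0$, then $B$ is globally generated.

### 3.2. The general quartic with a double line

**3.2.1.** Take coordinates $x,y,z,w$ and let $L=\{x=y=0\}$. Let $P\subset\mathbb P^3\times\mathbb P^1$ be the blow-up of $L$. Write $H$ and $F$ for the pull-backs of the hyperplane classes of the two factors. The exceptional divisor is $\mathcal E=L\times\mathbb P^1\sim H-F$, and $K_P=-4H+\mathcal E$.

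Quartics $S=V(f)$ singular along $L$ correspond to members $X$ of the very ample system $|4H-2\mathcal E|=|2H+2F|$. Take $f$ general. By Bertini's theorem, $X$ is smooth and connected, and $E=X\cap\mathcal E$ is a smooth connected curve of bidegree $(2,2)$.

The projection $\varphi:X\to S$ is an isomorphism away from $E$, and it restricts to a double cover $E\to L$. So $S$ is integral and is smooth away from $L$. Moreover $\varphi$ is finite, so $H$ is ample and globally generated on $X$. On $X$ we have
$$K_X=-E,\qquad H\sim E+F,\qquad H\cdot E=F\cdot E=2,\qquad E^2=F^2=0.$$
In particular $E$ and $F$ are nef.

**3.2.2.** Write $f\equiv\alpha x^2+2\beta xy+\gamma y^2$ modulo $(x,y)^3$, where $\alpha,\beta,\gamma$ are quadratic forms in $z,w$. The right side is the equation of $E$ in $\mathcal E$. So the branch points of $E\to L$ are the zeros of $\alpha\gamma-\beta^2$. At any other point of $L$, the derivatives $f_x,f_y$ generate the ideal $(x,y)$, by Nakayama's lemma. Thus *$\Sigma(S)=L$ as schemes away from the branch points.* In particular $S$ satisfies condition (i).

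At a point of $E$, the kernel of the differential of $P\to\mathbb P^3$ is the tangent line to the fibre of $\mathcal E\to L$. This line is tangent to $X$ exactly when it is tangent to $E$. Thus *$d\varphi$ is injective away from the ramification points of $E\to L$.*

**3.2.3.** We can also write $f=(z,w,1)\,M(x,y)\,(z,w,1)^{t}$, where $M$ is a symmetric matrix of binary forms of degrees
$$\begin{pmatrix}2&2&3\\2&2&3\\3&3&4\end{pmatrix}.$$
The fibre of $X\to\mathbb P^1$ over $(u:v)$ is the plane conic with matrix $M(u,v)$. So $X$ is a conic bundle over $\mathbb P^1$. It is therefore rational, and $\chi(\mathcal O_X)=1$.

For general $f$ the form $\det M$ has eight simple roots, as the case of a diagonal matrix shows. Over each root the fibre is a pair of distinct lines. Choose one line $\ell_i$ in each of these eight fibres. The $\ell_i$ are disjoint, and
$$F\cdot\ell_i=0,\qquad E\cdot\ell_i=H\cdot\ell_i=1,\qquad \ell_i^2=-1,$$
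the last equality by adjunction.

All lines are projectively equivalent, so this description holds for every $S$ in a dense open set $Q^\circ\subset Q$. Such a surface has only one singular line, so $\dim Q^\circ=25$.

**Proposition 3.3.** *Let $a,b\ge7$ and $0\le c_1,\dots,c_8\le a-6$ be integers. Define $r,d,g$ by*
$$r=2b+\sum c_i,\qquad d=2a+r,\qquad 2g-2=(2a-1)r-\sum c_i^2. \tag{3.3.1}$$
*Then every $S\in Q^\circ$ carries a family of dimension $g+r-1$ of curves in $H_{d,g}$ satisfying conditions* (ii) *and* (iii) *of Definition 2.2.*

*Proof.* Put $D=aE+bF+\sum c_i\ell_i$. Then
$$D\cdot E=r,\qquad D\cdot H=d,\qquad D^2=2ar-\sum c_i^2,\qquad D\cdot(D+K_X)=2g-2.$$
Consider the effective divisor
$$A=(a-6)E+(b-6)F+\sum c_i\ell_i\ \sim\ D-6H.$$
It is nef, because $E$ and $F$ are nef and $A\cdot\ell_i=a-6-c_i\ge0$. It is big, because $A-E-F$ is effective.

Next, $D$ is very ample. Indeed, put $B=D-H-F$. For $i=1,2$ we have
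$$B-iH\sim K_X+A+(4-i)H+2E,$$
so $H^i(B-iH)=0$ by vanishing. By regularity $B$ is globally generated, and $H+F$ is very ample. Vanishing and Riemann–Roch also give
$$\dim|D|=\tfrac12D\cdot(D+E)=g+r-1.$$

A general member $\widetilde C$ of $|D|$ is smooth and connected, meets $E$ transversally, and avoids the ramification points of $E\to L$. It contains no two distinct points of a fibre of $E\to L$, since these pairs move in one parameter and each imposes two conditions on $|D|$.

By 3.2.2, $\varphi$ therefore embeds $\widetilde C$ as a curve $C\in H_{d,g}$, and distinct members $\widetilde C$ have distinct images. Furthermore
$$C\cap\Sigma(S)=C\cap L\simeq\widetilde C\cap E$$
consists of $r$ reduced points. This is (ii).

Finally, let $j=4$ or $6$. The divisor $D-jH\sim A+(6-j)H$ is nef and big, so $H^1(jH-D)=0$. Hence $H^0(X,jH)\to H^0(\mathcal O_C(j))$ is surjective. Since $jH-K_X=jH+E$ is ample, we obtain
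$$h^0(\mathcal O_C(j))\le h^0(X,jH)=1+\tfrac12\,jH\cdot(jH+E)=2j^2+j+1.$$
The values are $37$ and $79$, which is (iii). ∎

### Proof of Theorem 3.1

Lemma 3.4 below provides integers $a,b,c_i$ as in Proposition 3.3 that yield the given $d$ and $g$, with $r\ge46$.

Consider the constructible set of pairs $(C,S)\in H_{d,g}\times Q^\circ$ such that $C\subset S$ and conditions (ii) and (iii) hold. By Proposition 3.3, its fibre over each point of $Q^\circ$ has dimension at least $g+r-1$. So the set has dimension at least $g+r+24$.

Its projection to $H_{d,g}$ is injective, because $d>16$ and the quartics are integral. The image consists of admissible curves of index $r$, and it contains an irreducible locally closed set $W$ of dimension at least $g+r+24$. Proposition 2.3 applies to $W$. ∎

### Arithmetic appendix

As in [GP2] and [Az], we first choose the degree $D\cdot F$ on the conics and then correct the genus by a sum of squares. Even values $D\cdot F=2a$ suffice, so Lagrange's four-square theorem is all we need.

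**Lemma 3.4.** *Let $d\ge95$ and $G(d,8)<g\le(d-1)^2/8$. Then the equations (3.3.1) have a solution in integers with $a,b\ge7$, $0\le c_i\le a-6$ and $r\ge46$.*

*Proof.* *Choice of $a$.* The function
$$p(t)=(2t-1)(d-2t)=\frac{(d-1)^2}{4}-\Bigl(2t-\frac{d+1}{2}\Bigr)^2$$
is increasing for $t\le(d+1)/4$. At an integer nearest to $(d+1)/4$, its value is at least $(d-1)^2/4-1>2g-2$. So there is a least integer $a$ with $p(a)\ge2g-2$, and $a\le(d+3)/4$.

Put $r=d-2a$ and $n=p(a)-(2g-2)$. Then $r\ge(d-3)/2\ge46$, and the minimality of $a$ gives
$$0\le n<p(a)-p(a-1)=2d-8a+6=2r-4a+6. \tag{3.4.1}$$

*A bound for $n$.* Define $t_0$ by $2t_0=d/8+9$, so that $t_0<(d+1)/4$. By (0.1),
$$2g-2-p(t_0)>\frac{d^2}{8}+4d-14-\Bigl(\frac d8+8\Bigr)\Bigl(\frac{7d}{8}-9\Bigr)=\frac{(d-60)^2+112}{64}>0.$$
Hence $a>t_0$, that is, $d\le16a-73$. As $d\ge95$, this gives $a\ge11$. Put $m=a-6\ge5$. By (3.4.1),
$$n<24a-140=24m+4<5m^2.$$

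*Choice of the $c_i$.* Write $n=qm^2+n'$ with $0\le q\le4$ and $0\le n'<m^2$, and write $n'$ as a sum of four squares. This gives $n=\sum_{i=1}^8c_i^2$ with $0\le c_i\le m$.

*Choice of $b$.* We have $\sum c_i\equiv n\equiv r\pmod 2$, so $b=(r-\sum c_i)/2$ is an integer. By (3.4.1), $n<2r$. The Cauchy–Schwarz inequality and $r\ge36$ then give
$$\sum c_i\le\sqrt{8n}<4\sqrt r\le r-12.$$
Hence $b\ge7$. The equations (3.3.1) hold by construction. ∎

**Remark 3.5.** The lower bound on $g$ served only to ensure that $a\ge7$ and $n<5(a-6)^2$. By (3.4.1), both hold as soon as $a\ge6+\sqrt{2d/5}$. Since $2g-2\le p(a)\le2ad-2$, we always have $a\ge g/d$. The conclusion of Theorem 3.1 therefore also holds for
$$d\ge95,\qquad 6d+\sqrt{2/5}\;d^{3/2}\le g\le\frac{(d-1)^2}{8}.$$
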